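\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{fact}[tw]{Fact}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ef}{\mathcal F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Ka}{\mathcal K}
\newcommand{\ueq}{\approx_u}
\newcommand{\rest}{\restriction}
\newcommand{\cld}{\operatorname{Cld}}
\newcommand{\cyl}{\operatorname{Cyl}}
\newcommand{\bal}{\operatorname{B}}
\newcommand{\clbal}{\overline{\bal}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SP}{\ensuremath{\mathrm{SP}_\kappa}}

\title{Hausdorff hyperspaces and the unit ball of $\ell_\infty(\kappa)$}
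\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cld_H(X)$ be the hyperspace of nonempty closed subsets of a metric space $X$ with the Hausdorff uniformity, and let $\BB_\kappa$ be the closed unit ball of $\ell_\infty(\kappa)$. For every infinite cardinal $\kappa$, we determine all $X$ such that $\cld_H(X)$ is \emph{uniformly} homeomorphic to $\BB_\kappa$. They include the unit balls of all infinite-dimensional Banach spaces of density $\kappa$. This is a noncompact form of the Curtis--Schori theorem which retains the uniform structure. It rests on a Toru\'nczyk-type characterization of $\BB_\kappa$ up to uniform homeomorphism. We also decide when $\cld_H(X)$ is an absolute (neighborhood) uniform retract, solving a problem of Banakh and Voytsitskyy. Finally, each bounded subset of a nonseparable component of $\cld_H(\R^m)$ is shown to have a neighborhood uniformly homeomorphic to the unit ball of $\ell_\infty$.
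\end{abstract}

\maketitle

\section*{Introduction}

For a metric space $X=\langle X,d\rangle$, let $\cld_H(X)$ denote the family of its nonempty closed subsets with the Hausdorff distance $d_H$. We regard it as a uniform space, metrized by $\min\{1,d_H\}$. This is the natural point of view, because the construction respects uniform homeomorphisms of $X$ but not arbitrary homeomorphisms. Throughout, $\kappa$ is an infinite cardinal, $\BB_\kappa$ is the closed unit ball of the real Banach space $\ell_\infty(\kappa)$, and $\ueq$ means ``is uniformly homeomorphic to''.

By the theorem of Curtis and Schori \cite{CS}, the hyperspace of a compact metric space $X$ is a Hilbert cube exactly when $X$ is a nondegenerate Peano continuum. Thanks to compactness, this identifies the uniform type of the hyperspace. The extensions to noncompact spaces concern its topology. Curtis \cite{Cu} found when the hyperspace of compact sets is homeomorphic to $\ell_2$, and Koshino \cite{Ko} treated its nonseparable counterpart. For $\cld_H(X)$, the property of being an absolute retract was studied in \cite{CK,KSY} and characterized by Banakh and Voytsitskyy \cite{BV1}, who also found when this space is homeomorphic to $\ell_2$ \cite{BV2}. Kubi\'s and Sakai \cite{KS} proved that all but three nonseparable components of $\cld_H(\R)$ are homeomorphic to $\ell_2(2^{\aleph_0})$. They asked about the remaining three and about $\cld_H(\R^m)$.

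Much less is known in the uniform category. Isbell \cite{Is} and Lindenstrauss \cite{Li} proved retraction theorems for hyperspaces of convex sets, and a general theory of uniform retracts is developed in \cite{Me}. For $\cld_H(X)$, even the question of when it is an absolute (neighborhood) uniform retract was left open in \cite[Problem~1]{BV1}. The usual route to an identification theorem is Toru\'nczyk's characterization of the Hilbert cube \cite{To80} or of Hilbert space \cite{To81}. The first needs compactness, and the second gives no control of uniform continuity.

Our purpose is to find the uniform type of Hausdorff hyperspaces. Consider the following properties of $X$:
\begin{itemize}
\item $X$ is \emph{path equi-connected} if any two points at distance $t$ are joined by a path defined on $[0,t]$, and all these paths have a common modulus of continuity;
\item $X$ is \emph{uniformly $\kappa$-large} if for every $\eps>0$ there is $\delta>0$ such that each $\eps$-ball contains a $\delta$-separated set of cardinality $\kappa$.
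\end{itemize}
We prove (Theorem~\ref{main}) that
\begin{quote}
\emph{$\cld_H(X)\ueq\BB_\kappa$ if and only if $X$ is complete, bounded, path equi-connected, uniformly $\kappa$-large and of density $\kappa$.}
\end{quote}
For example, the unit balls of $\ell_2$ and $c_0$ are not uniformly homeomorphic (see \cite{BL}), but both have hyperspace uniformly homeomorphic to the unit ball of $\ell_\infty$. On the way we solve the problem from \cite{BV1} mentioned above (Corollary~\ref{BVproblem}). We also show that every nonseparable component of $\cld_H(\R^m)$ is exhausted by uniform copies of $\BB_\omega$ (Theorem~\ref{euclid}). In particular, Questions 2 and 3 of \cite{KS} have affirmative answers.

The main tool is a uniform analogue of Toru\'nczyk's theorems (Theorem~\ref{char}): $\BB_\kappa$ is the only absolute uniform retract which embeds in $\BB_\kappa$ and has a certain separated approximation property. The plan of its proof comes from Hilbert cube theory (see \cite{Ch}). We adapt Klee's trick, Bing's shrinking criterion as used in \cite{To80}, West's mapping cylinder theorem \cite{We}, and the telescope argument of Miller \cite{Mi} which underlies Edwards' factor theorem. None of these results can be quoted in our setting, so we prove what is needed.

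\section{Preliminaries}

We write $I=[0,1]$. Finite products carry the maximum metric, and $I^\kappa$ carries the supremum metric. The open and closed $r$-neighborhoods of a set $A$ are $\bal(A,r)$ and $\clbal(A,r)$. The symbol $d(A,A')$ denotes the infimum of distances between two sets, and $d(f,g)$ the supremum distance between two functions.

From now on, \emph{maps, homotopies and retractions are uniformly continuous, and embeddings and homeomorphisms are uniform ones}, unless we say ``topological''. A map $f$ is an \emph{$\eps$-map} if there is $\eta>0$ such that $d(f(x),f(x'))<\eta$ implies $d(x,x')<\eps$. This is an open condition on $f$, and a map satisfying it for all $\eps$ is an embedding. The Baire theorem therefore gives the following.

\begin{fact}\label{baire}
Let $X,Y$ be bounded complete metric spaces, and let $\Ef$ be a closed set of maps $X\to Y$ with dense images. If the $\eps$-maps are dense in $\Ef$ for every $\eps>0$, then so are the homeomorphisms.
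\end{fact}

A bounded metric space $M$ is an \emph{absolute uniform retract} (AUR) if every map from a subspace of a metric space into $M$ extends over the whole space. An AUR is complete. Products of uniformly bounded closed intervals, with the supremum metric, are AURs \cite{Is}. Our working model is
$$W=\prod_{n\in\omega}2^{-n}\BB_\kappa\subseteq\ell_\infty(\omega\times\kappa).$$
Its factors will be called \emph{blocks}. The space $W$ is a convex AUR, every bounded subset of $\ell_\infty(\kappa)$ embeds in it, and $W\ueq W\times W\ueq W\times I$. Applying the last relation to a tail of the product, we see that the projection $W\times I\to W$ is a uniform limit of homeomorphisms.

A set $K\subseteq X$ is a \emph{Z-set} if $\id_X$ is a uniform limit of maps whose images are at positive distance from $K$. If $M$ embeds in $W$, then every map $M\to W$ is a limit of embeddings onto Z-sets. Indeed, keep the first $n$ blocks, put an embedding of $M$ into the remaining odd blocks, and put $0$ into the remaining even ones.

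Call $y,y'\in I^\kappa$ \emph{opposite} if $|y(\alpha)-y'(\alpha)|=1$ for some $\alpha<\kappa$. A metric space $M$ has the \emph{separation property} \SP\ if for every $\eps>0$ there are a map $v\colon M\times I^\kappa\to M$ and $\eta>0$ such that
$$d(v(x,y),x)\le\eps,\qquad d(v(x,y),v(x',y'))\ge\eta\ \text{ for opposite }y,y'.$$
This property is invariant under homeomorphisms. Every product $X\times W$ has it, since we may write $y$ into a distant block.

\begin{fact}\label{sp}
Let $M$ have \SP.
\begin{enumerate}
\item[(i)] Arbitrarily close to $\id_M$ there are maps $a,b$ with $d(a[M],b[M])>0$.
\item[(ii)] For every $\eps>0$, each map $f\colon W\to M$ is a limit of $\eps$-maps.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), fix two opposite values of $y$. For (ii), compose each coordinate of $W$ with each of the functions $t\mapsto\min\{1,(4t/\eps-k)^+\}$, $k\in\mathbb Z$. This gives a map $\Lambda\colon W\to I^\kappa$ which takes points at distance $\ge\eps$ to opposite points. Now use $w\mapsto v(f(w),\Lambda(w))$.
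\end{proof}

Given $f\colon X\to Y$, a homotopy in $X$ is \emph{$(f,\theta)$-small} if the $f$-image of each of its tracks has diameter $\le\theta$. We call $f$ a \emph{$\theta$-equivalence} if its image is dense and there is a map $s\colon Y\to X$ such that $\id_X$ and $sf$ are joined by an $(f,\theta)$-small homotopy. Then $d(fs,\id_Y)\le\theta$. A \emph{fine equivalence} is a map which is a $\theta$-equivalence for all $\theta>0$. Fine equivalences are closed under composition and under products with identity maps. Projections along bounded convex sets are fine equivalences.

\begin{fact}\label{lift}
Let $Z\ueq W$ and let $f\colon Z\to M$ be a fine equivalence.
\begin{enumerate}
\item[(i)] For every $\theta>0$ there is $\delta>0$ such that any two maps $\phi,\psi$ into $Z$ with $d(f\phi,f\psi)<\delta$ are joined by an $(f,\theta)$-small homotopy. The same $\delta$ serves $fh$ for every homeomorphism $h$ onto $Z$.
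\item[(ii)] Every uniform limit of such maps $fh$ is a fine equivalence.
\end{enumerate}
\end{fact}

\begin{proof}
(i) We may assume $Z=W$. Take $s$ for $\theta/3$ and use $\phi\simeq sf\phi\simeq sf\psi\simeq\psi$. The middle homotopy is linear, and it is $(f,\theta/3)$-small if $\delta$ is small enough.

(ii) Let $f'$ be a limit, and take $\delta\le\theta$ as in (i). Choose $f_1=fh$ and $s$ with $d(f_1,f')<\delta/2$ and $d(f_1s,\id)<\delta/2$. By (i), $\id$ and $sf'$ are joined by an $(f_1,\theta)$-small homotopy, which is $(f',2\theta)$-small.
\end{proof}

\section{Moving faces and Z-sets}

The next lemma is our substitute for Z-set unknotting. Its statement is invariant under homeomorphisms, so it holds for every $Z\ueq W$.

\begin{lm}\label{faces}
Let $H^+,H^-$ be homotopies of $W$ starting at the identity, and let $\eta>0$. There is a homeomorphism $g\colon W\times[-1,1]\to W$ such that:
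\begin{enumerate}
\item[(a)] $d(g(w,\pm1),H^\pm_1(w))<\eta$ for all $w$;
\item[(b)] for each $(w,t)$, either $d(g(w,t),w)<\eta$, or both $w$ and $g(w,t)$ lie within $\eta$ of a single track of $H^+$ or $H^-$.
\end{enumerate}
\end{lm}

\begin{proof}
Assume $\eta<1$. It is enough to treat one homotopy $H$ and to find a homeomorphism $G$ of $W\times I$, fixing $W\times\{0\}$ pointwise, such that $\pr_W G$ satisfies (a) and (b) with $\eta/2$. Indeed, we then glue the two homeomorphisms along $W\times\{0\}$ and compose with a homeomorphism $W\times[-1,1]\to W$ which is $\eta/2$-close to the projection.

Let $D\subseteq W$ be the product of the first $n$ blocks and $p\colon W\to D$ the projection. Take $n$ so large that $2^{-n}<\eta/10$ and $d(H_u,H_up)<\eta/10$ for all $u\in I$. The set $D$ is the unit ball of an equivalent norm $|\cdot|\ge\|\cdot\|$ on its linear span. Rescaling the next $n$ blocks, write $W=D\times D\times W'$. The map $G$ will act only on $(x,y,t)\in D\times D\times I$. Changing coordinates other than $x$ moves a point of $W$ by less than $\eta/5$. Put $c=\eta/100$, $D_0=(1-c)D$, and
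$$\gamma_z(u)=(1-c)\,pH_u\bigl(z/(1-c)\bigr)\in D_0\qquad(z\in D_0,\ u\in I).$$

For $a,b\in D_0$ with $|a-b|\le c/2$, the formula
$$x\mapsto x+(1-|x-a|/c)^+(b-a)$$
is a perturbation of the identity with Lipschitz constant $\le1/2$. It defines a homeomorphism of $D$ which takes $a$ to $b$ and is supported in the $c$-ball about $a$. Both it and its inverse are jointly Lipschitz in $a,b,x$. Fix $k$ so large that $|\gamma_z(u)-\gamma_z(u')|\le c/2$ whenever $|u-u'|\le1/k$. Let $P_{z,t}$ be the composition of these homeomorphisms along the points $\gamma_z(ti/k)$, $i=0,\dots,k$. Then $P_{z,0}=\id$, $P_{z,t}(z)=\gamma_z(t)$, and $P_{z,t}$ is supported within $c$ of $\gamma_z[I]$. Let $\hat y$ be the radial retraction of $2y$ onto $D_0$. Then
$$G_2(x,y,t)=(P_{\hat y,t}(x),y,t)$$
is a homeomorphism.

For $0<\lambda<1$ there is a homeomorphism $S_\lambda$ of $D\times I$ which fixes $D\times\{0\}$, moves points by at most $1-\lambda$, and satisfies $S_\lambda(x,1)=(\lambda x,1)$. To obtain it, parametrize the top and right sides of $I^2$ by arclength in $[0,2]$, starting at $(0,1)$. Apply the piecewise linear map with $0\mapsto0$, $1\mapsto\lambda$, $2\mapsto2$, and extend it positively homogeneously to $I^2$. Let the resulting bi-Lipschitz map act on $(|x|,t)$, keeping the direction of $x$.

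Define $G_1$ by applying $S_{1-c}$ to $(x,t)$, then $S_\rho$ to $(y,t)$, and then
$$(x,y,t)\mapsto\bigl(x,\ y+(1-|y|)tx/2,\ t\bigr).$$
This is a homeomorphism which fixes the level $t=0$ and changes $x$ by at most $c$. It takes $(x,y,1)$ to $(z,y_1,1)$, where $z=(1-c)x$ and $|y_1-z/2|\le2\rho$. As $G_2$ does not depend on $\rho$, we can choose $\rho$ so small that always $|P_{\hat y_1,1}(z)-\gamma_z(1)|<c$.

Put $G=G_2G_1$. The first coordinate of $G(x,y,1)$ is within $2c$ of $pH_1(x)$, which gives (a). Condition (b) follows from the description of the support of $P_{z,t}$.
\end{proof}

\begin{lm}\label{move}
Let $Z\ueq W$, let $f\colon Z\to M$ be a fine equivalence, and let $\theta>0$. There is $\delta>0$ such that the following hold for all $L\subseteq Z$, all maps $\phi\colon L\to Z$ with $d(f\phi,f\rest L)<\delta$, and all $\eta>0$.
\begin{enumerate}
\item[(a)] There is a homeomorphism $g\colon Z\times I\to Z$ with $d(fg,f\pr_Z)<\theta$ and $d(g(z,1),\phi(z))<\eta$ for $z\in L$.
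\item[(b)] If $L$ is a Z-set, there is a homeomorphism $u$ of $Z$ with $d(fu,f)<\theta$ and $d(u\rest L,\phi)<\eta$.
\end{enumerate}
The same $\delta$ serves $fh$ for every homeomorphism $h$ onto $Z$.
\end{lm}

\begin{proof}
We may assume $Z=W$. Take $\delta$ from Fact~\ref{lift}(i) for $\theta/5$, and join the inclusion of $L$ to $\phi$ by an $(f,\theta/5)$-small homotopy. Since $W$ is an AUR, this extends to a homotopy $H$ of $W$ with $H_0=\id$. Replace $H_u(w)$ by $H_{u\chi(w)}(w)$, where $\chi\colon W\to I$ equals $1$ on $L$ and vanishes off a thin neighborhood of $L$. The new homotopy is $(f,\theta/4)$-small. Lemma~\ref{faces}, with $H^-$ stationary, now gives (a), even with $\theta/2$ and $\eta/2$ in place of $\theta$ and $\eta$.

For (b), take this $g$ and choose $\beta>0$ such that $d(w,x)\le\beta$ and $t\ge1-\beta$ imply
$$d(g(w,t),g(x,1))<\eta/4,\qquad d(f(w),f(x))<\theta/4.$$
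There is a map $\beta/2$-close to the identity whose image is at positive distance from $L$. Apply Lemma~\ref{faces} to the linear homotopy ending at this map. We get a homeomorphism $g'\colon W\times I\to W$, $\beta$-close to the projection, with $d(g'[W\times\{1\}],L)>0$. Hence $g'^{-1}[L]\subseteq W\times[0,t_0]$ for some $t_0<1$. Take a homeomorphism $\xi$ of $I$ mapping $[0,t_0]$ into $[1-\beta,1]$, and put $u=g(\id\times\xi)g'^{-1}$.
\end{proof}

\section{Shrinking of fine equivalences}

This section is devoted to the following result.

\begin{tw}\label{shrink}
Let $M$ be a complete metric space which embeds in $W$ and has \SP. Then every fine equivalence $f_*\colon W\to M$ is a uniform limit of homeomorphisms.
\end{tw}

For $Z\ueq W$, let $\Ef(Z)$ be the closure of the set of maps $f_*h$, where $h\colon Z\to W$ is a homeomorphism. This is a complete metric space, and it consists of fine equivalences by Fact~\ref{lift}. We need two lemmas.

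\begin{lm}\label{section}
The maps having a right inverse are dense in $\Ef(W)$.
\end{lm}

\begin{proof}
Fix $f_0\in\Ef(W)$ and $\theta>0$. Let $\delta_n$ be given by Lemma~\ref{move} for $f_0$ and $2^{-n-1}\theta$; we may assume that $\delta_n$ decreases to $0$. Choose an embedding $s\colon M\to W$ onto a Z-set with $d(f_0s,\id)<\delta_0/2$.

Suppose $f_n=f_0h_n$, with $h_n$ a homeomorphism, satisfies $d(f_ns,\id)<\delta_n/2$. Take $s'$ with $d(f_ns',\id)<\delta_{n+1}/2$, and apply Lemma~\ref{move}(b) to $\phi=s's^{-1}$ on $s[M]$. We obtain $f_{n+1}=f_nu$ with $d(f_{n+1},f_n)<2^{-n-1}\theta$ and $d(f_{n+1}s,\id)<\delta_{n+1}/2$. The limit $f$ satisfies $fs=\id$ and $d(f,f_0)\le\theta$.
\end{proof}

Put $Z=W\times I$ and $F=W\times\{0\}$. Note that $F$ is a Z-set in $Z$.

\begin{lm}\label{generic}
There is a dense set of $f\in\Ef(Z)$ such that $f\rest F$ is an embedding and
\begin{equation}\label{gap}
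d\bigl(f[F],f[W\times[\sigma,1]]\bigr)>0
\end{equation}
for every $\sigma\in(0,1)$.
\end{lm}

\begin{proof}
Let $f\in\Ef(Z)$. By Fact~\ref{sp}(ii), there is an $\eps$-map $e\colon F\to M$ arbitrarily close to $f\rest F$. Apply Lemma~\ref{move}(b) to $\phi=se$, where $fs$ is very close to $\id_M$. We get $fu$ close to $f$ such that $fu\rest F$ is close enough to $e$ to be an $\eps$-map. By the Baire theorem, the maps which embed $F$ form a dense $G_\delta$ in $\Ef(Z)$.

Condition \eqref{gap} is open, and it suffices to consider rational $\sigma$. So fix $\sigma$, $\theta>0$ and $f\in\Ef(Z)$ embedding $F$. We shall find $f'\in\Ef(Z)$ within $3\theta$ of $f$ which satisfies \eqref{gap}. Put $A=f[F]$, and extend $(f\rest F)^{-1}$ to a map $j\colon M\to F$.

By Lemma~\ref{move}(b) for $\id_Z$, there is $\tau\in(0,\sigma/2)$ with the following property. Every map $F\to Z$ within $\tau$ of the inclusion is a limit of restrictions of homeomorphisms $u'$ of $Z$ such that
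\begin{equation}\label{small}
d(u',\id)<\sigma/2,\qquad d(fu',f)<\theta.
\end{equation}
Let $\delta$ be given by Lemma~\ref{move} for $f$ and $\theta$. Choose $\beta\in(0,\theta)$ such that $d(fj(m),m)<\delta/2$ on $\bal(A,3\beta)$ and
$$d(m,m')\le3\beta\ \Longrightarrow\ d(j(m),j(m'))<\tau/2.$$
Put $L=f^{-1}[\bal(A,3\beta)]$. Lemma~\ref{move}(a) gives a homeomorphism $g\colon Z\times I\to Z$ with $d(fg,f\pr_Z)<\theta$ and $d(g(z,1),jf(z))<\tau/4$ for $z\in L$.

Next, let $\delta'\le\beta$ be given by Lemma~\ref{move} for $f$ and $\beta$. By Fact~\ref{sp}(i), there are maps $a,b$ within $\delta'/2$ of $\id_M$ and $\eta\in(0,\delta')$ with $d(a[M],b[M])\ge2\eta$. Choose $s$ with $d(fs,\id)<\eta/2$, and put
$$K=f^{-1}[\bal(a[A],\eta)].$$
The image of $sbf$ is at positive distance from $K$, and $d(fsbf,f)<\delta'$. Hence Lemma~\ref{move}(a) gives a homeomorphism $g'\colon Z\times I\to Z$ with $d(fg',f\pr_Z)<\beta$ and $g'^{-1}[K]\subseteq Z\times[0,t_0]$ for some $t_0<1$. Take a homeomorphism $\xi$ of $I$ such that $d(g(z,\xi(t)),g(z,1))<\tau/4$ for all $z$ and all $t\le t_0$. Then
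$$u=g(\id\times\xi)g'^{-1}$$
is a homeomorphism of $Z$ with $d(fu,f)<2\theta$.

If $x=g'(z,t)\in K$, then $d(f(z),f(x))<\beta$. Thus $z\in L$ and
\begin{equation}\label{near}
d(u(x),jf(z))<\tau/2.
\end{equation}
In particular, $u[K]\subseteq W\times[0,\sigma/4]$. For $y\in F$, the point $x=saf(y)$ lies in $K$, and the corresponding $z$ satisfies $d(f(z),f(y))<2\beta$. So \eqref{near} yields $d(u(x),y)<\tau$. We can therefore choose $u'$ as in \eqref{small} with $u'\rest F$ so close to $usaf\rest F$ that
$$f'=fu^{-1}u'$$
maps $F$ into $\bal(a[A],3\eta/4)$. On the other hand, $u'[W\times[\sigma,1]]$ misses $u[K]$, so $f'[W\times[\sigma,1]]$ misses $\bal(a[A],\eta)$. Thus $f'$ satisfies \eqref{gap}, and $d(f',f)<3\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shrink}]
Let $f\in\Ef(W)$ have a right inverse $s$, and let $\eps,\theta>0$. By Fact~\ref{baire} and Lemma~\ref{section}, it suffices to find an $\eps$-map in $\Ef(W)$ within $3\theta$ of $f$. We may assume that $d(m,m')\le5\theta$ implies $d(s(m),s(m'))<\eps/2$.

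Since $fsf=f$, Lemma~\ref{move}(a) gives a homeomorphism $g\colon Z\to W$ with $d(fg,f\pr_W)<\theta$ and $d(g(w,1),sf(w))<\eps/8$ for all $w$. Choose $N\ge2$ such that points at distance $\le2/N$ have $g$-images at distance $<\eps/8$. Take $f'\in\Ef(Z)$ as in Lemma~\ref{generic} with $d(f',fg)<\theta$.

Using the two properties of $f'$ and its uniform continuity, choose successively $1=t_0>t_1>\dots>t_{N-1}>t_N=0$, and then $\eta\in(0,\theta)$, so that for $1\le i<N$
\begin{equation}\label{layers}
t\le t_i,\ \ d(f'(w,t),f'(w',t'))<\eta\ \Longrightarrow\ t'<t_{i-1},\ \ d(w,w')<2/N.
\end{equation}
Let $\xi$ be an increasing homeomorphism of $I$ with $\xi(t_i)=1-i/N$. Define $f''\in\Ef(W)$ by
$$f''(g(w,\xi(t)))=f'(w,t).$$
Then $d(f'',f)<3\theta$.

Suppose $x=g(w,\xi(t))$ and $x'=g(w',\xi(t'))$ satisfy $d(f''(x),f''(x'))<\eta$, where $t\le t'$. If $t_{i+1}\le t\le t_i$ for some $i\ge1$, then \eqref{layers} shows that $(w,\xi(t))$ and $(w',\xi(t'))$ are within $2/N$, so $d(x,x')<\eps$. Otherwise $\xi(t),\xi(t')\ge1-1/N$, so $x$ and $x'$ are within $\eps/4$ of $sf(w)$ and $sf(w')$ respectively. As $d(f(w),f(w'))<5\theta$, again $d(x,x')<\eps$.
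\end{proof}

\section{Resolutions of uniform retracts}

Call a complete metric space $X$ \emph{resolvable} if it embeds in $W$ and there is a fine equivalence $W\to X$. By Theorem~\ref{shrink}, this implies $X\times W\ueq W$. To apply that theorem to a hyperspace, we need the following.

\begin{tw}\label{resolution}
Every retract $M$ of $W$ is resolvable.
\end{tw}

Let $V$ be a bounded closed convex set in a Banach space, $Y$ a bounded complete metric space, and $a\colon V\to Y$ a map. The \emph{mapping cylinder} of $a$ is the complete space
$$\cyl(a)=\{(hw,h,a(w)):w\in V,\ h\in I\}\cup\{(0,0,y):y\in Y\}.$$
Its uniform type is unchanged when $a$ is composed with homeomorphisms on either side. Moreover, $\cyl(a)\times W\ueq\cyl(a\times\id_W)$.

\begin{lm}\label{cylinder}
For every map $a\colon W\to W$, the space $\cyl(a)$ is resolvable.
\end{lm}

\begin{proof}
Define a surjection $p\colon W\times W\times[-1,1]\to\cyl(a)$ by $p(w,v,t)=(hw,h,y)$, where
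$$h=(-t)^+,\qquad y=a(w)+t^+(v-a(w)).$$
Given $\delta\in(0,1/2)$, let $\chi(t)=t$ for $t\le-2\delta$, let $\chi(t)=1$ for $t\ge-\delta$, and interpolate linearly. Deform $(w,v,t)$ in three stages. First move along $(w,v',t')$, where $t'$ runs from $t$ to $\chi(t)$ and
$$v'=a(w)+\frac{t^++\delta}{(t')^++\delta}\,(v-a(w)).$$
This changes the last coordinate of $p$ by at most $2\delta$. Next move $v'$ linearly to $y$. Since $\chi(t)=1$ or $y=a(w)$, the last coordinate of $p$ returns linearly to $y$. Finally move $w$ linearly to $hw/\max\{h,\delta\}$. This affects only points with $\chi(t)=1$, where $p$ does not depend on $w$.

The $p$-images of the tracks have diameter $O(\delta)$. The end point $(hw/\max\{h,\delta\},y,\chi(-h))$ is a uniformly continuous function of $p(w,v,t)$. So $p$ is a fine equivalence.
\end{proof}

Fix a retraction $r\colon W\to M$. Let $C=\{((1-t)m,t):m\in M,\ t\in I\}$ be the cone over $M$. It is a retract of the cone over $W$, which is convex.

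\begin{lm}\label{cone}
The cone $C$ is resolvable.
\end{lm}

\begin{proof}
The telescope of $N$ copies of $r$ is the complete space
$$T_N=\bigl\{\bigl(t,\ r(w),\ (\lfloor t\rfloor+1-t)(w-r(w))\bigr):t\in[0,N],\ w\in W\bigr\}.$$
We write its points as $(t,m,z)$. Note that $\|z\|\le2(\lfloor t\rfloor+1-t)$, so two nearby points with different $\lfloor t\rfloor$ both have small $z$. This accounts for the uniform continuity of the maps below across integer values of $t$.

The level $t=N$ is identified with $W$ by $(N,m,z)\mapsto m+z$; in particular $T_0\ueq W$. Further, $T_{N+1}\ueq\cyl(a_N)$, where $a_N\colon W\to T_N$ is given by $a_N(w)=(0,r(w),0)$. Indeed, send $(t,m,z)$ to $((1-t)m+z,1-t,(0,m,0))$ if $t<1$, and to $(0,0,(t-1,m,z))$ if $t\ge1$. By induction, Lemma~\ref{cylinder} applied to $a_N\times\id_W$ shows that
$$T_N\times W\ueq W\quad\text{for all }N.$$

For $t\le t'\le N$, define the \emph{flow} of $(t,m,z)$ to time $t'$ to be
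$$\Bigl(t',\ m,\ \frac{(\lfloor t\rfloor+1-t')^+}{\lfloor t\rfloor+1-t}\,z\Bigr)\in T_N.$$
It is uniformly continuous in all the variables. Define a surjection $c_N\colon T_{2N}\to T_N$ by
$$c_N(2j+\tau,m,z)=\begin{cases}(j+\tau,m,z)&0\le\tau<1,\\ (j+1,m,0)&1\le\tau<2.\end{cases}$$
This is a fine equivalence. To see it, let $\chi(t)=t$ on $[2j,2j+1-\delta]$ and $\chi(t)=2j+2$ on $[2j+1,2j+2]$, interpolating linearly. Flowing each point from time $t$ to time $\chi(t)$ is a $(c_N,4\delta)$-small homotopy. It ends at $sc_N$, where $s(j+\tau,m,z)$, for $0\le\tau<1$, is the flow of $(2j+\tau,m,z)$ to time $\chi(2j+\tau)$.

Define surjections $q_N\colon T_N\to C$ by $q_N(t,m,z)=((1-t/N)m,t/N)$. They are $2$-Lipschitz, and $d(q_Nc_N,q_{2N})\le1/N$. Moreover, $q_N$ is a $1/N$-equivalence. Indeed, first flow each point from time $t$ to time $\min\{t+1,N\}$. Points with $t\ge N-1$ are now in the last level, which is a copy of $W$. Shrink them there linearly by the factor $(2N-1-2t)^+$. For $t\le N-1/2$ the end point is a uniformly continuous function of $(t,m)$, and for $t\ge N-1/2$ it is constant. Hence it is a uniformly continuous function of $q_N(t,m,z)$.

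Now let $N=2^k$. By Theorem~\ref{shrink}, each $c_N\times\id_W$ is a limit of homeomorphisms. We can thus choose inductively homeomorphisms $h_k\colon W\to T_N\times W$ with $d((c_N\times\id)h_{k+1},h_k)<2^{-k}$. The maps $f_k=q_N\pr_{T_N}h_k$ are $2^{-k}$-equivalences, and they converge uniformly to a map $f\colon W\to C$ with dense image.

Let $s_k$ witness that $f_k$ is a $2^{-k}$-equivalence. As $C$ is a retract of a convex set, $f_k$ and $f$ are joined by homotopies whose tracks have diameters tending uniformly to $0$. Composing these with $s_k$, we get homotopies $\id\simeq s_kf_k\simeq s_kf$ which are $(f,\theta_k)$-small, with $\theta_k\to0$. So $f$ is a fine equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{resolution}]
Put $P=M\times I\times W$ and $Y=C\times W$, and let $p\colon P\to Y$ be the natural surjection. By Lemma~\ref{cone}, $Y\ueq W$. The projection $P\to M$ is a fine equivalence, so it remains to prove $P\ueq Y$. We use the coordinates $(m,t,w)$ in both spaces; they agree on $\{t\le1/2\}$.

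Fix $m_0\in M$ and $\delta\in(0,1/20)$. Let $\chi\colon I\to I$ be piecewise linear, equal to $1$ on $[0,3\delta]$ and to $0$ on $[4\delta,1]$. Apply Lemma~\ref{faces} in $Y$ to
\begin{align*}
H^-_u(m,t,w)&=(m,\max\{t,u\delta\},w),\\
H^+_u(m,t,w)&=\bigl(r(m+u\chi(t)(m_0-m)),t,w\bigr).
\end{align*}
We get a homeomorphism $g\colon Y\times[-1,1]\to Y$ which changes $t$ and $w$ by less than $2\delta$ and maps $Y\times\{-1\}$ into $\{t\ge\delta/2\}$. Moreover, the $m$-coordinate of $g(y,1)$ is within $\delta/2$ of $m_0$ whenever $t(y)\le3\delta$. For some $\sigma>0$,
$$\{t=0\}\subseteq g\bigl[\{t<2\delta\}\times[-1+\sigma,1]\bigr].$$
Let $\xi$ be an increasing piecewise linear homeomorphism of $[-1,1]$ taking $-1+\sigma$ very close to $1$. Define a homeomorphism $u$ of $Y$ by
$$u(g(y,s))=g\bigl(y,\ s+\chi(t(y))(\xi(s)-s)\bigr).$$
It is the identity on $\{t\ge6\delta\}$, it changes $t$ and $w$ by less than $4\delta$, and it maps $\{t=0\}$ into $\{d(m,m_0)<\delta\}$.

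Regard $u$ as a homeomorphism of $P$ and conjugate it by the flip $t\mapsto1-t$. The resulting homeomorphism $u_1$ is supported in $\{t\ge1-6\delta\}$, so $d(pu_1^{-1},p)\le12\delta$. For some $\sigma'>0$, it maps $\{t\ge1-\sigma'\}$ into $\{d(m,m_0)<2\delta\}$, while $p$ is an embedding on $\{t\le1-\sigma'/2\}$. It follows that $pu_1^{-1}$ is a $10\delta$-map.

Consequently, for every homeomorphism $h$ of $P$ and every $\eps>0$, the map $ph$ is a limit of $\eps$-maps of the form $pu_1^{-1}h$. Fact~\ref{baire}, applied to the closure of the set of all $ph$, gives $P\ueq Y$.
\end{proof}

\section{A characterization of $\BB_\kappa$}

We can now state the uniform counterpart of Toru\'nczyk's theorems.

\begin{tw}\label{char}
A bounded metric space $M$ is uniformly homeomorphic to $\BB_\kappa$ if and only if it is an AUR, embeds in $\BB_\kappa$, and has \SP.
\end{tw}

A space with these three properties embeds in $W$ as a retract. By Theorems~\ref{resolution} and~\ref{shrink}, it is homeomorphic to $W$. So the theorem follows once we know that $\BB_\kappa$ has these properties, and only the last needs proof.

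\begin{lm}
The ball $\BB_\kappa$ has \SP.
\end{lm}

\begin{proof}
Fix $\eps>0$. For $x=(x^0,x^1)\in\ell_\infty\times\ell_\infty$ and $b\in\{0,1\}$, put $l^b=\limsup_kx^b_k$ and
\begin{align*}
e^b_k&=\max\Bigl\{l^b-x^b_k,\ \sup_{i\ge k}\,(x^{1-b}_i-l^{1-b})\Bigr\},\\
\mu^b_k&=\Bigl(\min\bigl(\{\eps\}\cup\{2e^b_i-\eps:i<k\}\bigr)\Bigr)^+.
\end{align*}
Since $\liminf_ke^b_k=0$, the sequence $\mu^b$ is eventually zero. Let $v_b(x)$ be obtained from $x$ by adding $4\mu^b$ to $x^b$. The map $v_b$ is Lipschitz, is $4\eps$-close to the identity, and preserves $l^0$ and $l^1$.

Let $k$ be the first index with $e^b_k\le\eps$. Then $\mu^b_k=\eps$, so $z=v_b(x)$ satisfies
$$z^b_k-\limsup z^b\ge3\eps,\qquad z^{1-b}_i-\limsup z^{1-b}\le\eps\quad(i\ge k).$$
Comparing $v_0(x)$ and $v_1(x')$ at the larger of their two indices $k$, we get $\|v_0(x)-v_1(x')\|\ge\eps$ for all $x,x'$.

Now split $\kappa$ into $\kappa$ many copies of $\omega\times\{0,1\}$. Given $y\in I^\kappa$, apply
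$$\frac{(1-y(\alpha))v_0+y(\alpha)v_1}{1+4\eps}$$
on the $\alpha$-th copy. This defines a map $\BB_\kappa\times I^\kappa\to\BB_\kappa$ which is $8\eps$-close to the projection and separates opposite parameters by $\eps/(1+4\eps)$.
\end{proof}

\section{The uniform type of $\cld_H(X)$}

The main result of the paper reads as follows.

\begin{tw}\label{main}
For a metric space $X$, we have $\cld_H(X)\ueq\BB_\kappa$ if and only if $X$ is complete, bounded, path equi-connected, uniformly $\kappa$-large and of density $\kappa$.
\end{tw}

\begin{wn}
If $X$ is the closed unit ball of an infinite-dimensional Banach space of density $\kappa$, then $\cld_H(X)\ueq\BB_\kappa$.
\end{wn}

\begin{proof}
Segments show that $X$ is path equi-connected. By Riesz's lemma and transfinite induction, $X$ contains a $1/2$-separated set of cardinality $\kappa$. For $\eps\le1$, each $\eps$-ball of $X$ contains a homothetic copy of $X$ with ratio $\eps/3$.
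\end{proof}

Theorem~\ref{main} also shows that the uniform type remembers $\kappa$, whereas the topology of $\BB_\kappa$ depends only on $2^\kappa$ \cite{BC}.

We shall use the following results of Banakh and Voytsitskyy \cite[Theorems 1 and 2]{BV1}. If $X$ is complete and $\cld_H(X)$ is a topological ANR, then for some $\eps_0>0$ the condition defining path equi-connectedness holds for points at distance $<\eps_0$. If $\cld_H(X)$ is a topological AR, then in addition there is $l$ such that any two points are joined by a chain of at most $l$ steps, each shorter than $\eps_0$. Concatenating at most $l$ paths and speeding them up by the factor $l$, we obtain:

\begin{fact}\label{BV}
If $X$ is complete and $\cld_H(X)$ is a topological AR, then $X$ is bounded and path equi-connected.
\end{fact}

For use in the next section, we now allow infinite distances in $X$; paths are then required only between points at finite distance. Let $X$ be complete and path equi-connected. Choose the common modulus $\Omega\colon[0,\infty)\to[0,\infty)$ continuous and strictly increasing, with $\Omega(0)=0$. An \emph{$\Omega$-path} is a path $\gamma$ with $d(\gamma(s),\gamma(s'))\le\Omega(|s-s'|)$. For $A\in\cld_H(X)$ and $x\in X$, let $\tau(A,x)$ be the infimum of the durations of $\Omega$-paths from $A$ to $x$. Put
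$$\Ex(A,t)=\{x\in X:\tau(A,x)\le t\}.$$
Unlike metric neighborhoods in a general space, these sets vary continuously.

\begin{lm}\label{gauge}
Let $t_0>0$.
\begin{enumerate}
\item[(i)] $\clbal(A,t)\subseteq\Ex(A,t)\subseteq\clbal(A,\Omega(t))$.
\item[(ii)] The function $\min\{\tau,t_0\}$ is uniformly continuous on $\cld_H(X)\times X$.
\item[(iii)] If $0\le t'<\tau(A,x)\le t$, there is $x'$ with $\tau(A,x')=t'$ and $d(x,x')\le\Omega(2(t-t'))$.
\item[(iv)] $\Ex\colon\cld_H(X)\times[0,t_0]\to\cld_H(X)$ is uniformly continuous.
\end{enumerate}
\end{lm}

\begin{proof}
Part (i) is immediate. For (ii), fix $\sigma>0$ and choose $\delta<\sigma$ with
$$2\Omega(\delta)\le\Omega(s+\sigma)-\Omega(s)\qquad(0\le s\le t_0).$$
Let $\gamma$ be an $\Omega$-path from $A$ to $x$ of duration $t\le t_0$, and suppose $d_H(A,A')<\delta$ and $d(x,x')<\delta$. Go from $A'$ to $\gamma(0)$ by an $\Omega$-path of duration $<\delta$, pause for time $\sigma$, follow $\gamma$, pause for time $\sigma$, and go to $x'$ by an $\Omega$-path of duration $<\delta$. A time interval which meets two of the moving parts contains a whole pause. By the choice of $\delta$, the result is an $\Omega$-path. Hence $\tau(A',x')\le t+4\sigma$, which proves (ii).

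For (iii), take an $\Omega$-path from $A$ to $x$ of duration $t_1<2t-t'$, and apply the intermediate value theorem to $\tau(A,\cdot)$ along its part over $[t',t_1]$. Part (iv) follows from (ii) and (iii).
\end{proof}

The extension formula in the next proof follows the one used by Lindenstrauss \cite{Li} for convex sets.

\begin{prop}\label{aur}
Let $X$ be complete and path equi-connected. Let $\Ka\subseteq\cld_H(X)$ be nonempty, closed and of finite $d_H$-diameter. If $\Ka$ contains all closed supersets of its members, then $\Ka$ is an AUR.
\end{prop}

\begin{proof}
Let $f\colon Y\to\Ka$ be a map, where $Y\subseteq Z$. Since $\Ka$ is complete, we may assume that $Y$ is closed. Choose a bounded, continuous, nondecreasing modulus of continuity $\omega$ for $f$. For $z\notin Y$, put $D=d(z,Y)$ and
\begin{gather*}
\rho(z,y)=\omega(5D)\min\{1,(3-d(z,y)/D)^+\},\\
\bar f(z)=\cl\bigcup\{\Ex(f(y),\rho(z,y)):y\in Y,\ d(z,y)\le3D\}.
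\end{gather*}
Take $y_0\in Y$ with $d(z,y_0)<3D/2$. For every $y$ in the union,
\begin{equation}\label{covered}
f(y)\subseteq\clbal(f(y_0),\omega(5D))\subseteq\Ex(f(y_0),\rho(z,y_0)).
\end{equation}
Thus $f(y_0)\subseteq\bar f(z)\subseteq\clbal\bigl(f(y_0),\omega(5D)+\Omega(\omega(5D))\bigr)$. So $\bar f(z)\in\Ka$, and it remains to check uniform continuity on each set $\{D\ge D_0\}$, $D_0>0$.

On this set, $\rho(z,y)$ is uniformly continuous in $z$, uniformly in $y$. Let $z'$ be close to $z$. If $y$ occurs in both unions, its two terms are close by Lemma~\ref{gauge}(iv). If $y$ occurs for $z$ only, then $\rho(z,y)$ is small and its term is close to $f(y)$. By \eqref{covered}, $f(y)$ is contained in the term of $y_0$, which occurs in both unions.
\end{proof}

\begin{wn}\label{BVproblem}
The space $\cld_H(X)$ is an absolute (neighborhood) uniform retract if and only if $X$ is complete and $\cld_H(X)$ is a topological absolute (neighborhood) retract.
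\end{wn}

\begin{proof}
An absolute neighborhood uniform retract is complete, and the singletons form a closed copy of $X$. This gives necessity. In the absolute case, sufficiency follows from Fact~\ref{BV} and Proposition~\ref{aur}.

In the neighborhood case, paths are available for points at distance $<\eps_0$. Then Lemma~\ref{gauge}(i) holds for $t<\eps_0$ and the other parts are unaffected. The formula for $\bar f$ extends $f$ over a uniform neighborhood of $Y$ on which $\omega(5D)<\min\{1,\eps_0\}$.
\end{proof}

We turn to the separation property. Assume that
\begin{equation}\label{nondeg}
\text{for some $c>0$, each point of $X$ is at distance exactly $c$ from another.}
\end{equation}
This holds if $X$ is bounded, path connected and nondegenerate. Let $\delta\le c$. Stop an $\Omega$-path of duration $c$ when it first reaches distance $\delta$ from its origin, and rescale time. We obtain paths
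\begin{equation}\label{arcs}
\gamma_p\colon I\to\clbal(p,\delta),\qquad\gamma_p(0)=p,\qquad d(\gamma_p(1),p)=\delta\qquad(p\in X)
\end{equation}
with a common modulus of continuity.

\begin{prop}\label{hypersp}
Let $X$ be complete and path equi-connected and satisfy \eqref{nondeg}. Suppose that $\Ka\subseteq\cld_H(X)$ has the following properties.
\begin{enumerate}
\item[(a)] For every $t>0$ there is $\eta>0$ such that a closed set $C$ belongs to $\Ka$ whenever $\clbal(A,t)\subseteq\clbal(C,\eta)$ for some $A\in\Ka$.
\item[(b)] For every $\eta\in(0,1)$ there are a uniformly discrete set $S$ meeting all open $\eta$-balls and a labeling $\ell\colon S\to\kappa$ with this property: for all $A\in\Ka$ and $\alpha<\kappa$ there is $x\in A$ such that each $\eta$-ball centered in $\clbal(x,1)$ contains a point of $S$ labeled $\alpha$.
\end{enumerate}
Then $\Ka$ has \SP.
\end{prop}

\begin{proof}
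We shall replace $A$ by a discrete pattern which records the parameter. The pattern is thickened near its outer edge, so that points can appear and disappear continuously.

Fix $\eps\in(0,1)$, choose $t>0$ with $\Omega(t)\le\eps/3$, and put $\bar\tau=\min\{\tau,2t\}$. Then choose positive numbers in the following order:
\begin{itemize}
\item $\beta\le\eps/3$ such that moving $x$ by $\le3\beta$ changes $\bar\tau(A,x)$ by $<t/4$;
\item $\rho\le\beta$ with $\Omega(\rho)\le\beta$;
\item $\sigma<t/12$ with $\Omega(2\sigma)\le\rho/4$;
\item $\eta\le\rho/4$ such that moving $x$ by $\le\eta$ changes $\bar\tau(A,x)$ by $<\sigma/4$, and such that $2\eta$ serves for $t/2$ in (a).
\end{itemize}
Take $S$ and $\ell$ from (b), and $\delta\le\min\{\eta,c\}$ such that $S$ is $4\delta$-separated. Using \eqref{arcs}, write $p(y)=\gamma_p(y(\ell(p)))$ for $p\in S$ and $y\in I^\kappa$.

Let $\psi\colon[0,t]\to[0,\rho]$ be continuous, vanishing on $[0,t-3\sigma]$ and at $t$, and equal to $\rho$ on $[t-2\sigma,t-\sigma/2]$. Call $p\in S$ \emph{$A$-active} if $\tau(A,p)\le t$, and define
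$$v(A,y)=\cl\bigcup\bigl\{\Ex\bigl(\{p(y)\},\psi(\tau(A,p))\bigr):p\text{ is $A$-active}\bigr\}.$$

The term of $p$ lies in $\clbal(p,\delta+\beta)$, so $v(A,y)\subseteq\clbal(A,\eps)$. Each point of $\clbal(A,t/2)$ is within $\eta$ of an $A$-active point, and hence within $2\eta$ of $v(A,y)$. Thus $d_H(v(A,y),A)\le\eps$, and $v(A,y)\in\Ka$ by (a).

To check uniform continuity, let $(A',y')$ be close to $(A,y)$. If $p$ is active for both sets, its two terms are close by Lemma~\ref{gauge}. Suppose $p$ is active for $A$ only. Then $\tau(A,p)$ is close to $t$, so its term is close to $\{p(y)\}$. By Lemma~\ref{gauge}(iii), there is $q\in S$ with $d(p,q)\le\rho/4+\eta$ and $|\tau(A,q)-(t-\sigma)|<\sigma/4$. Then $q$ is $A'$-active and $\psi(\tau(A',q))=\rho$. As $d(p(y),q(y'))\le\rho$, we get $p(y)\in v(A',y')$.

Finally, let $|y(\alpha)-y'(\alpha)|=1$ and suppose that $d_H(v(A,y),v(A',y'))<\delta$. Take $x\in A$ as in (b). Since $x$ is within $2\eta$ of $v(A,y)$, there is an $A'$-active $p'$ with
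$$d(x,p')<2\eta+2\delta+\beta\le2\beta.$$
By Lemma~\ref{gauge}(iii), there is $x'$ with $d(x',p')\le\rho/4$ and $\tau(A',x')\le t-\sigma$. Choose $q\in S$ labeled $\alpha$ within $\eta$ of $x'$. Then $q$ is $A'$-active, so $q(y')\in v(A',y')$. Also $d(x,q)<3\beta$, so $\tau(A,q)<t/4$.

We compare $q(y')$ with the terms of $v(A,y)$. The term of $q$ is $\{q(y)\}$, at distance exactly $\delta$. If $p\ne q$ and $\psi(\tau(A,p))=0$, the term of $p$ is $\{p(y)\}$, at distance $\ge2\delta$. If $\psi(\tau(A,p))>0$, then $\tau(A,p)>3t/4$, so $d(p,q)>3\beta$ and the term of $p$ is at distance $>2\beta-2\delta\ge\delta$. Hence $d(q(y'),v(A,y))\ge\delta$, a contradiction.
\end{proof}

For the necessity part of Theorem~\ref{main} we need one more lemma. Its proof, which is Kalton's argument for $\omega_1$ from \cite{Ka}, is given in the Appendix.

\begin{lm}\label{kalton}
Let $\mu$ be an infinite cardinal and $\lambda<\mu$. No map $I^\mu\to\ell_\infty(\lambda)$ keeps all opposite pairs at a distance bounded away from $0$.
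\end{lm}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $X$ has the listed properties. By Proposition~\ref{aur}, $\cld_H(X)$ is an AUR. If $D\subseteq X$ is dense and of cardinality $\kappa$, then
\begin{equation}\label{emb}
A\mapsto\bigl(\min\{1,d(x,A)\}\bigr)_{x\in D}
\end{equation}
embeds $\cld_H(X)$ in $\BB_\kappa$.

Condition (a) of Proposition~\ref{hypersp} is trivial for $\Ka=\cld_H(X)$. For (b), take a maximal $\eta/2$-separated set. In the $\eta/8$-ball about each of its points, choose a $\delta$-separated set of cardinality $\kappa$, with $\delta$ independent of the point, and label it bijectively by $\kappa$. Let $S$ be the union of these sets. Every $\eta$-ball then contains all labels. So Theorem~\ref{char} applies.

Conversely, let $\cld_H(X)\ueq\BB_\kappa$. Then $X$ is complete and nondegenerate. By Fact~\ref{BV}, it is bounded and path equi-connected. If its density exceeded $\kappa$, it would contain a $4\delta$-separated set $S$ of cardinality $\kappa^+$, for some $\delta\le c$. The map
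$$I^S\to\cld_H(X),\qquad y\mapsto\{\gamma_p(y(p)):p\in S\},$$
would keep opposite points $\delta$ apart, contrary to Lemma~\ref{kalton}.

It remains to show that $X$ is uniformly $\kappa$-large, which also forces the density to be $\kappa$. Given $\eps\in(0,1)$, take $v$ and $\eta$ from \SP\ for $\cld_H(X)$. For $x\in X$, let $D$ be a maximal $\eta/4$-separated subset of $\clbal(x,\eps)$. All sets $v(\{x\},y)$ lie in this ball. Hence the map
$$I^\kappa\to\ell_\infty(D),\qquad y\mapsto\bigl(d(p,v(\{x\},y))\bigr)_{p\in D},$$
keeps opposite points $\eta/4$ apart. By Lemma~\ref{kalton}, $|D|\ge\kappa$.
\end{proof}

\section{Nonseparable components of $\cld_H(\R^m)$}

The components of $\cld_H(\R^m)$ are the classes of sets at finite Hausdorff distance from one another. Bounded sets form the only separable component (see \cite{KSY,KS}). The other components are described as follows.

\begin{tw}\label{euclid}
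Let $\Ha$ be a nonseparable component of $\cld_H(\R^m)$. Every $d_H$-ball of $\Ha$ is contained in a bounded closed set $\Ka\subseteq\Ha$ with $\Ka\ueq\BB_\omega$.
\end{tw}

This answers Questions 2 and 3 of \cite{KS}:

\begin{wn}
Every nonseparable component of $\cld_H(\R^m)$ is topologically homeomorphic to $\ell_2(2^{\aleph_0})$.
\end{wn}

\begin{proof}
The ball $\BB_\omega$ is topologically $\ell_2(2^{\aleph_0})$, being a nonseparable closed convex set of that density \cite{BC}. By Theorem~\ref{euclid}, $\Ha$ is an $\ell_2(2^{\aleph_0})$-manifold in which each compact set lies in a contractible set. So $\Ha$ is contractible, and Hilbert manifolds of a given weight are classified by homotopy type \cite{HS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
Fix $A_0\in\Ha$ and $\rho>0$. Let $X$ be the union of the closed cubes of the integer grid which meet $\clbal(A_0,\rho)$. Give $X$ its intrinsic metric, which is infinite between different components. Then $X$ is complete, separable and path equi-connected with $\Omega(t)=t$, and it satisfies \eqref{nondeg}.

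If $x,x'\in X$ are at Euclidean distance $<1$, any two grid cubes containing them have a common point lying coordinatewise between $x$ and $x'$. So their intrinsic distance is at most twice the Euclidean one. Thus the two metrics, and their Hausdorff metrics, are uniformly equivalent.

Put $R=2\rho+\sqrt m$ and
$$\Ka=\{A\in\cld_H(X):\clbal(A,R)=X\},$$
where neighborhoods are intrinsic. This is a bounded closed subset of $\Ha$. It contains every $A$ with Euclidean distance $d_H(A,A_0)<\rho$. Indeed, such $A$ lies in $X$, and each cube of $X$ meets a Euclidean ball $\clbal(a,\rho)\subseteq X$ with $a\in A_0$, which meets $A$.

By Proposition~\ref{aur}, $\Ka$ is an AUR, and \eqref{emb} embeds it in $\BB_\omega$. We check the hypotheses of Proposition~\ref{hypersp}. If $A\in\Ka$ and $t\le R$, each point of $X$ is within $R-t$ of $\clbal(A,t)$. So (a) holds with $\eta=\min\{t,R\}$.

Since $A_0$ is unbounded, there are points $x_n\in X$, $n\in\omega$, at mutual distances greater than $2R+6$. Let $S$ be a maximal $\eta/2$-separated subset of $X$. Give the label $n$ to its points within $R+3$ of $x_n$, and the label $0$ to all others. Each $A\in\Ka$ has a point within $R+1$ of $x_n$, so (b) holds. Theorem~\ref{char} now gives $\Ka\ueq\BB_\omega$.
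\end{proof}

\section{Open problems}

Our methods give no large-scale control and no Lipschitz estimates. In particular, Theorem~\ref{euclid} does not determine the uniform type of a whole component.

\begin{question}
Is every nonseparable component of $\cld_H(\R^m)$ uniformly homeomorphic, or even bi-Lipschitz equivalent, to $\ell_\infty$?
\end{question}

\begin{question}
Let $X$ satisfy the conditions of Theorem~\ref{main} with $\kappa=\omega$. Is the hyperspace of compact subsets of $X$ uniformly homeomorphic to the unit ball of $c_0$?
\end{question}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{kalton}]
Suppose $\phi\colon I^\mu\to\ell_\infty(\lambda)$ keeps opposite points at distance $\ge\eta>0$. The image of $\phi$ is bounded and contains an infinite separated set, so $\lambda$ is infinite. Restricting $\phi$, we may assume $\mu=\lambda^+$. Choose $n$ such that $\|y-y'\|\le1/n$ implies $\|\phi(y)-\phi(y')\|\le\eta/4$.

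For an increasing tuple $\bar\alpha=(\alpha_1,\dots,\alpha_n)$ of ordinals below $\mu$, put
$$y_{\bar\alpha}=\frac1n\sum_{i=1}^n1_{[0,\alpha_i]}\in I^\mu.$$
If $\bar\alpha$ and $\bar\beta$ \emph{interlace}, that is, $\alpha_1<\beta_1<\dots<\alpha_n<\beta_n$, then $\|y_{\bar\alpha}-y_{\bar\beta}\|\le1/n$. If $\alpha_n<\beta_1$, then $y_{\bar\alpha}$ and $y_{\bar\beta}$ are opposite.

Call a set $\mathcal A$ of such tuples \emph{large} if
$$\exists^*\alpha_1\cdots\exists^*\alpha_n\ \ (\alpha_1,\dots,\alpha_n)\in\mathcal A,$$
where $\exists^*$ means ``for unboundedly many ordinals below $\mu$''. The set of all increasing tuples is large. As $\mu$ is regular, induction on $n$ shows that a union of $\lambda$ many non-large sets is not large. Choosing entries alternately, we find interlacing tuples in any two large sets. Likewise, each large set contains tuples with $\alpha_n<\beta_1$.

For $i<\lambda$ and $k\in\mathbb Z$, let $\mathcal A_{ik}$ consist of the tuples for which the $i$-th coordinate of $\phi(y_{\bar\alpha})$ lies in $[k\eta/4,(k+1)\eta/4)$. Remove all non-large sets $\mathcal A_{ik}$. The remaining set $\mathcal A$ is large.

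For each $i$, any two tuples of $\mathcal A$ lie in large sets $\mathcal A_{ik}$ and $\mathcal A_{ik'}$, and these contain interlacing tuples. Hence $\|\phi(y_{\bar\alpha})-\phi(y_{\bar\beta})\|\le3\eta/4$ for all $\bar\alpha,\bar\beta\in\mathcal A$. This is impossible, since $\mathcal A$ contains two tuples giving opposite points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} T.~Banakh and R.~Cauty, \emph{Topological classification of closed convex sets in Fr\'echet spaces}, Studia Math. \textbf{205} (2011), 1--11; arXiv:1006.3092.

\bibitem{BV1} T.~Banakh and R.~Voytsitskyy, \emph{Characterizing metric spaces whose hyperspaces are absolute neighborhood retracts}, Topology Appl. \textbf{154} (2007), 2009--2025. Numbering refers to arXiv:math/0509395.

\bibitem{BV2} T.~Banakh and R.~Voytsitskyy, \emph{Characterizing metric spaces whose hyperspaces are homeomorphic to $\ell_2$}, Colloq. Math. \textbf{113} (2008), 223--229.

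\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol.~1}, Amer. Math. Soc., 2000.

\bibitem{Ch} T.~A.~Chapman, \emph{Lectures on Hilbert Cube Manifolds}, CBMS Regional Conf. Ser. in Math. 28, Amer. Math. Soc., 1976.

\bibitem{CK} C.~Costantini and W.~Kubi\'s, \emph{Paths in hyperspaces}, Appl. Gen. Topol. \textbf{4} (2003), 377--390.

\bibitem{Cu} D.~W.~Curtis, \emph{Hyperspaces homeomorphic to Hilbert space}, Proc. Amer. Math. Soc. \textbf{75} (1979), 126--130.

\bibitem{CS} D.~W.~Curtis and R.~M.~Schori, \emph{Hyperspaces of Peano continua are Hilbert cubes}, Fund. Math. \textbf{101} (1978), 19--38.

\bibitem{HS} D.~W.~Henderson and R.~Schori, \emph{Topological classification of infinite dimensional manifolds by homotopy type}, Bull. Amer. Math. Soc. \textbf{76} (1970), 121--124.

\bibitem{Is} J.~R.~Isbell, \emph{Uniform neighborhood retracts}, Pacific J. Math. \textbf{11} (1961), 609--648.

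\bibitem{Ka} N.~J.~Kalton, \emph{Lipschitz and uniform embeddings into $\ell_\infty$}, Fund. Math. \textbf{212} (2011), 53--69.

\bibitem{Ko} K.~Koshino, \emph{On a hyperspace of compact subsets which is homeomorphic to a non-separable Hilbert space}, arXiv:1508.05557.

\bibitem{KS} W.~Kubi\'s and K.~Sakai, \emph{Hausdorff hyperspaces of $\R^m$ and their dense subspaces}, J. Math. Soc. Japan \textbf{60} (2008), 193--217; arXiv:0712.0786.

\bibitem{KSY} M.~Kurihara, K.~Sakai and M.~Yaguchi, \emph{Hyperspaces with the Hausdorff metric and uniform ANR's}, J. Math. Soc. Japan \textbf{57} (2005), 523--535.

\bibitem{Li} J.~Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math. J. \textbf{11} (1964), 263--287.

\bibitem{Me} S.~A.~Melikhov, \emph{Metrizable uniform spaces}, arXiv:1106.3249.

\bibitem{Mi} R.~T.~Miller, \emph{Mapping cylinder neighborhoods of some ANR's}, Ann. of Math. \textbf{103} (1976), 417--427.

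\bibitem{To80} H.~Toru\'nczyk, \emph{On CE-images of the Hilbert cube and characterization of $Q$-manifolds}, Fund. Math. \textbf{106} (1980), 31--40.

\bibitem{To81} H.~Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. \textbf{111} (1981), 247--262.

\bibitem{We} J.~E.~West, \emph{Mapping cylinders of Hilbert cube factors}, General Topology and Appl. \textbf{1} (1971), 111--125.

\end{thebibliography}

\end{document}
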